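# On the Number of Reference Points Needed by Two-Sample Tests Based on Random Voronoi Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several methods for comparing two distributions draw $K$ reference points from the data and compare the masses of the resulting Voronoi cells. The general guarantees known to us require $K$ to grow to infinity. In this article, we determine how large a fixed $K$ has to be. In $\mathbb R^d$, the cell masses separate every pair of distinct distributions if and only if $K\ge d+1$. With $K\le d$, even the complete ranking of the reference points by distance can have the same law under two distributions with disjoint supports. The threshold is $d+1$ in $d$-dimensional hyperbolic space and $d+2$ on the $d$-dimensional sphere, and no finite $K$ works in an infinite-dimensional Hilbert space. In any separable metric space, $K$ reference points identify every distribution supported on fewer than $2^{K-1}$ points, and this bound is sharp. Finally, on the unit ball of $\mathbb R^d$, the associated divergence dominates a power of the Wasserstein distance when $K\ge d+1$, while for $K\le d$ no such bound holds even for smooth densities.

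## 1 Introduction

Suppose that we observe independent samples $X_1,\ldots,X_n$ from $F$ and $Y_1,\ldots,Y_m$ from $G$, and want to test $H_0:F=G$. For multivariate data, the energy test (Székely and Rizzo, 2004) and the kernel test (Gretton et al., 2012) average a fixed function of the pairwise distances. Another approach compares the masses that $F$ and $G$ give to a family of sets. Biau and Györfi (2005) used the cells of a partition that becomes finer as the samples grow. Heller and Heller (2016) used distances from chosen centers, and Pan et al. (2018) used balls determined by pairs of observations. Banerjee and Ghosh (2022) studied permutation tests based on these balls in high dimensions.

A popular way to obtain sets adapted to the data is to select $K$ observations as reference points and to assign every point to the nearest one. The PQMass procedure of Lemos et al. (2025) assesses generative models by comparing the counts in these Voronoi cells. The probability that two points share a cell is an example of a random partition kernel (Davies and Ghahramani, 2014). It is the isolation kernel of Qin et al. (2019), and Ting et al. (2020) used kernels of this family to embed and compare distributions.

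These methods are run with a fixed $K$. To our knowledge, however, the results showing that they distinguish arbitrary distributions let the number of cells tend to infinity. This leaves a basic question: for which fixed $K$ do the cell masses determine the distribution?

If the reference points have a positive density on $\mathbb R^d$, their bisectors sweep out all hyperplanes, and the Cramér–Wold theorem shows that $K=2$ is enough. But the reference points come from the data, which may be discrete or lie on a thin set. For data on a sphere, for example, every bisector passes through the center, so two reference points cannot distinguish two centrally symmetric densities.

In this article, we answer the question completely for Euclidean, hyperbolic and spherical data. The answer in $\mathbb R^d$ is $K\ge d+1$, and no moment, density or support condition on $F$ and $G$ is needed. The upper bound adapts an argument of Frankl and Pach (1983) on null designs. It is related to the fact that the indicator of a polyhedron in $\mathbb R^d$ is a combination of products of at most $d$ half-space indicators (Varchenko and Gelfand, 1987; Naiman and Wynn, 1997). The lower bound is a parity construction. Halpern et al. (2024) used parity to build indistinguishable preference profiles in voting theory. In our setting, the rankings must also come from Euclidean distances, and the points being ranked must be drawn from the distributions themselves.

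Section 2 defines the divergence and a permutation test based on it. Section 3 gives the exact thresholds. Section 4 treats alternatives that approach the null hypothesis, and Section 5 lists some remaining questions. The proofs are collected in the Appendix.

## 2 The test based on Voronoi divergence

Let $F$ and $G$ be Borel probability measures on a separable metric space $(\mathbb X,\rho)$, and put $\sigma=F-G$. The reference points are drawn from a distribution $M$ whose support contains the supports of $F$ and $G$. The main case is $M=(F+G)/2$. It can be sampled by setting aside some observations from each population and choosing between the two with a fair coin.

For $\mathbf z=(z_1,\ldots,z_K)$, define the Voronoi cells
$$V_i(\mathbf z)=\{x:\ \rho(x,z_i)<\rho(x,z_j)\text{ for all }j<i,\ \ \rho(x,z_i)\le\rho(x,z_j)\text{ for all }j>i\}.$$
Thus ties go to the smallest index, and the cells partition $\mathbb X$. With $Z_1,\ldots,Z_K\overset{iid}{\sim}M$, the *Voronoi divergence* is
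$$\Delta_K=\Delta_K(F,G)=\mathbb E\sum_{i=1}^K\{F(V_i(\mathbf Z))-G(V_i(\mathbf Z))\}^2 .$$
If $k(x,y)$ is the probability that $x$ and $y$ lie in the same cell, then $\Delta_K=\iint k\,d\sigma\,d\sigma$. So $\Delta_K$ is the squared maximum mean discrepancy of the isolation kernel.

To construct a test, draw $B$ independent $K$-tuples $\mathbf Z_1,\ldots,\mathbf Z_B$ of reference points, independently of the two samples. Let $\hat F$ and $\hat G$ be the empirical distributions, and set
$$T=\frac1B\sum_{b=1}^B\sum_{i=1}^K\{\hat F(V_i(\mathbf Z_b))-\hat G(V_i(\mathbf Z_b))\}^2 .$$
For a level $\alpha\in(0,1)$, the test proceeds as follows.

- Keep the reference points fixed. For each permutation $\pi$ of the $n+m$ observations, compute the statistic $T_\pi$ from the relabelled samples.
- Let $c_{1-\alpha}$ be the smallest $t$ such that $T_\pi\le t$ for at least a fraction $1-\alpha$ of the permutations.
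- Reject $H_0$ if $T>c_{1-\alpha}$.

By exchangeability, this test has level $\alpha$. Write $\lambda=1/n+1/m$. We control the cut-off by applying Markov's inequality to the permutation mean, as Banerjee and Ghosh (2022) did for ball divergence (see also Kim et al., 2022).

**Lemma 2.1.** *For all data sets and all reference points, $c_{1-\alpha}\le 2\lambda/\alpha$.*

This gives a power bound that involves the space only through $\Delta_K$.

**Theorem 2.1.** *If $\Delta_K>16\lambda/\alpha$, the power of the test is at least $1-8(\lambda+1/B)/\Delta_K$.*

Hence the power tends to one as $n,m,B\to\infty$ whenever $\Delta_K>0$. It remains to decide when $F\ne G$ forces $\Delta_K>0$.

## 3 Behavior of the test for a fixed number of reference points

### 3.1 General metric spaces

Partitions with different numbers of reference points are not refinements of one another, so $\Delta_K$ need not increase with $K$. Nevertheless, each alternative has a single threshold, and a large threshold forces a rigid structure.

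**Theorem 3.1.** *Let $F\neq G$. There is an integer $\kappa\ge2$ such that $\Delta_K=0$ for $K<\kappa$ and $\Delta_K>0$ for $K\ge\kappa$. Moreover, there are points $z,z_1,\ldots,z_{\kappa-1}$, a number $c\ne0$, and sets $H_1,\ldots,H_{\kappa-1}$ with the following properties. Each $H_l$ equals $\{x:\rho(x,z)<\rho(x,z_l)\}$ or $\{x:\rho(x,z)\le\rho(x,z_l)\}$, and*
$$\sigma\Big(\bigcap_{l\in S}H_l\cap\bigcap_{l\notin S}H_l^c\Big)=(-1)^{|S|}c\qquad\text{for every }S\subseteq\{1,\ldots,\kappa-1\}.\tag{1}$$

The $2^{\kappa-1}$ regions in (1) are disjoint, and half of them have $\sigma>0$. Each of these contains a point of the support of $F$. This gives a bound that does not depend on the geometry of the space.

**Corollary 3.1.** *If $F$ is supported on fewer than $2^{K-1}$ points, then $\Delta_K>0$ for every $G\neq F$.*

### 3.2 Euclidean spaces

In $\mathbb R^d$, the sets $H_l$ are half-spaces, and more than $d$ half-spaces cannot produce all the regions in (1). This leads to the first half of our main result.

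**Theorem 3.2.** *Let $\mathbb X=\mathbb R^d$ with the Euclidean distance. If $K\ge d+1$, then $\Delta_K=0$ if and only if $F=G$.*

We now show that $d+1$ cannot be reduced, beginning with the smallest case.

**Example 1.** Consider a rectangle that is not a square. Let $F$ be uniform on the ends of one diagonal, $G$ uniform on the ends of the other, and $M=(F+G)/2$. Two distinct reference points always split the vertices into two adjacent pairs, so $\Delta_2=0$. Three reference points are distinct with probability $3/8$. In that case the cells contain one adjacent pair and two single vertices, so $\Delta_3=\frac38\cdot\frac12=\frac3{16}$.

For general $d$, put $s_q=2^{-q}$ and
$$\Omega=\{0,s_1\}\times\cdots\times\{0,s_{d-1}\}\times[0,s_d].$$
Let $\nu_0,\nu_1$ be probability measures on $[0,s_d]$ with disjoint supports. Given $\xi\in\{0,1\}^d$, form a point of $\Omega$ whose $q$th coordinate is $s_q\xi_q$ for $q<d$ and whose last coordinate is drawn from $\nu_{\xi_d}$. Let $F$ be the law of this point when $\xi$ is uniform on the vectors with an even number of ones. Define $G$ in the same way using an odd number of ones, and take $M=(F+G)/2$. The supports of $F$ and $G$ are disjoint.

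**Example 2.** Take $\nu_0=\delta_0$ and $\nu_1=\delta_{s_d}$. Then $F$ and $G$ are uniform on complementary halves of the vertices of a box.

**Example 3.** Take $\nu_0$ uniform on $[0,s_d/3]$ and $\nu_1$ uniform on $[2s_d/3,s_d]$. Then $F$ and $G$ have no atoms, and their supports are at distance at least $s_d/3$.

**Proposition 3.1.** *In this construction, let $K\le d$ and fix any $z_1,\ldots,z_K\in\Omega$. The ranking of $\|X-z_1\|,\ldots,\|X-z_K\|$, including ties, has the same law for $X\sim F$ as for $X\sim G$. In particular, $\Delta_K=0$.*

So no test based on the counts from one partition with $K\le d$ can have power above its level in these examples, whatever the sample sizes are. Example 2 with $d=K$ also shows that Corollary 3.1 is sharp, since $F$ then has exactly $2^{K-1}$ atoms. The next theorem shows that averaging over many partitions does not repair the test.

**Theorem 3.3.** *Let $\mathbb X=\mathbb R^d$ and $M=(F+G)/2$.*

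*(a) If $K\ge d+1$, the power tends to $1$ against every $F\ne G$ as $n,m,B\to\infty$.*

*(b) If $2\le K\le d$, the power in Example 2 tends to $\alpha$ as $n=m\to\infty$ and $B\to\infty$.*

### 3.3 Other spaces

Let $K^*(\mathbb X)$ be the least $K$ such that $\Delta_K>0$ for all $F\ne G$ on $\mathbb X$, with $M=(F+G)/2$. Put $K^*(\mathbb X)=\infty$ if there is no such $K$. Write $\mathbb H^d$ for real hyperbolic space and $\mathbb S^d$ for the unit sphere in $\mathbb R^{d+1}$, each with its geodesic distance.

**Theorem 3.4.** *For every $d\ge1$,*
$$K^*(\mathbb R^d)=K^*(\mathbb H^d)=d+1,\qquad K^*(\mathbb S^d)=d+2 .$$
*For an infinite-dimensional separable Hilbert space, $K^*=\infty$.*

**Remark 1.** Unit vectors in $\mathbb R^{d+1}$ compared by cosine similarity give the same cells as points of $\mathbb S^d$. Normalizing the data therefore does not reduce the number of reference points needed in the worst case.

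## 4 Behavior of the test under shrinking alternatives

Examples 2 and 3 are singular distributions, so one may ask whether the threshold matters for smooth ones. It does, as soon as a uniform guarantee is required. In this section, $F$ and $G$ are supported in the closed unit ball of $\mathbb R^d$, $M=(F+G)/2$, and $W_1$ denotes the Wasserstein distance of order one.

**Theorem 4.1.**

*(a) Let $K\ge d+1$ and $\gamma=2\{(d+1)^2+1\}\{(d+3)K+1\}$. There is a constant $c=c(d,K)>0$ such that, for all $F$ and $G$,*
$$\Delta_K(F,G)\ge c\,W_1(F,G)^{\gamma}.$$

*(b) Let $K\le d$. There are distributions $F_j,G_j$ with infinitely differentiable densities such that $W_1(F_j,G_j)\ge 2^{-d}/4$ for all $j$, while $\Delta_K(F_j,G_j)\to0$.*

Combining part (a) with Theorem 2.1 gives consistency for alternatives that change with the sample sizes.

**Corollary 4.1.** *Fix $d$ and $K\ge d+1$. If $W_1(F,G)^{\gamma}\min\{n,m,B\}\to\infty$, the power of the level $\alpha$ test tends to one.*

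## 5 Concluding remarks

We have found the exact number of reference points for which random Voronoi cells determine a distribution in each of the three constant curvature geometries. In $\mathbb R^d$, the value $d+1$ governs the positivity of the divergence, the consistency of the permutation test, and the existence of a uniform lower bound in terms of $W_1$. When the dimension exceeds the number of reference points, as is common for images and learned features, these methods are blind to some alternatives.

Two questions are not settled here. First, we do not claim that the exponent in Theorem 4.1 is optimal, and Corollary 4.1 is not a minimax statement. Second, bisectors for a general norm are not hyperplanes. Theorem 3.1 still applies, but we have not determined $K^*$ for such spaces.

## Appendix: Proofs and mathematical details

Throughout, $\mu=F+G$, so that $|\sigma|\le\mu$. We write
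$$\phi_K(\mathbf z)=\sum_{i=1}^K|\sigma(V_i(\mathbf z))|,\qquad D_K=\mathbb E\,\phi_K(\mathbf Z).$$
Then $0\le\phi_K\le2$, $D_1=0$, and $D_K^2/K\le\Delta_K\le D_K$. In particular, $D_K$ and $\Delta_K$ vanish together.

For $j\ne i$, let $H_{ij}$ be the set on which the inequality comparing $z_i$ with $z_j$ in the definition of $V_i$ holds. Thus $V_i=\bigcap_{j\neq i}H_{ij}$. We shall use the following observation twice.

($*$) For $S\subseteq\{1,\ldots,K\}\setminus\{i\}$, the set $\bigcap_{j\in S}H_{ij}$ is the cell of $z_i$ in the partition generated by the points indexed by $S\cup\{i\}$, taken in their original order.

**Proof of Lemma 2.1.** Put $N=n+m$, and let a set $A$ contain a fraction $p$ of the pooled sample. Under a random permutation, $n\hat F(A)$ is hypergeometric and $\hat F(A)-\hat G(A)=(N/m)\{\hat F(A)-p\}$. Hence
$$\mathbb E_\pi\{\hat F(A)-\hat G(A)\}^2=\frac{N^2p(1-p)}{nm(N-1)}\le2\lambda p .$$
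Summing over the cells and averaging over the partitions gives $\mathbb E_\pi T_\pi\le2\lambda$. By Markov's inequality, $T_\pi>2\lambda/\alpha$ for at most a fraction $\alpha$ of the permutations. ∎

**Proof of Theorem 2.1.** Define $U$ and $Q$ in the same way as $T$, replacing $\hat F-\hat G$ by $\sigma$ and by $\hat F-\hat G-\sigma$, respectively. The triangle inequality gives $\sqrt T\ge\sqrt U-\sqrt Q$.

The variable $U$ is an average of $B$ independent variables in $[0,2]$ with mean $\Delta_K$. So $\operatorname{Var}U\le2\Delta_K/B$, and $\mathbb P(U<\Delta_K/2)\le 8/(B\Delta_K)$. Conditioning on the reference points shows that $\mathbb EQ\le\lambda$, so $\mathbb P(Q>\Delta_K/8)\le8\lambda/\Delta_K$. Outside these two events, $T\ge\Delta_K/8>2\lambda/\alpha\ge c_{1-\alpha}$. ∎

**Lemma A.1.** *If $f$ is $1$-Lipschitz and $|f|\le1$, then for every $R\ge1$,*
$$\Big|\int f\,d\sigma\Big|\le D_R+\mathbb E\int\min\Big\{2,\min_{i\le R}\rho(x,Z_i)\Big\}\,d\mu(x).$$
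*Consequently, if $D_R=0$ for all $R$, then $F=G$.*

**Proof.** We have
$$\int f\,d\sigma=\sum_i f(Z_i)\,\sigma(V_i)+\sum_i\int_{V_i}\{f(x)-f(Z_i)\}\,d\sigma(x).$$
Taking absolute values and expectations gives the inequality. For $x$ in the support of $M$, $\min_{i\le R}\rho(x,Z_i)\to0$ almost surely as $R\to\infty$. By dominated convergence, the last term in the inequality tends to zero. Bounded Lipschitz functions determine a Borel probability measure, which proves the second statement. ∎

The next lemma removes reference points. Some care is needed, because repeated reference points may have probability zero and bisectors may carry positive mass.

**Lemma A.2.** *Let $2\le j\le K$.*

*(a) If $D_K=0$, then $D_j=0$.*

*(b) In $\mathbb R^d$, $D_j\le C\,D_K^{\theta}$, where $\theta=1/\{(d+3)K+1\}$ and $C$ depends only on $d$ and $K$.*

**Proof.** Both claims are clear for $j=K$, so let $j<K$. Fix $\mathbf a=(z_1,\ldots,z_{j-1})$, and put
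$$r(x)=\min_{i<j}\rho(x,z_i),\qquad A_b=\{x:\rho(x,b)<r(x)\}.$$
The cells of $(\mathbf a,b)$ are $V_i(\mathbf a)\setminus A_b$ for $i<j$, together with $A_b$.

Now append $b_1,\ldots,b_{K-j}$, and let $A=A_b\cup A_{b_1}\cup\cdots\cup A_{b_{K-j}}$. The first $j-1$ cells become $V_i(\mathbf a)\setminus A$, and the union of the other cells is $A$. Therefore
$$\phi_j(\mathbf a,b)\le\phi_K(\mathbf a,b,b_1,\ldots,b_{K-j})+2\sum_{l}\mu(A_{b_l}\triangle A_b).$$
For $\epsilon\in(0,1]$, let $p(\mathbf a,b)=M\{b':\mu(A_{b'}\triangle A_b)\le\epsilon\}$. Integrate each $b_l$ over the set appearing in this definition, and then integrate over $(\mathbf a,b)$. This gives
$$\mathbb E\big[p^{K-j}(\phi_j-2K\epsilon)_+\big]\le D_K.\tag{2}$$

(a) The space $L^1(\mu)$ is separable. So, for fixed $\mathbf a$, the points $b$ can be covered by countably many groups of the form $\{b:\mu(A_b\triangle A_{b^*})\le\epsilon/2\}$. If $b$ belongs to a group, then $p(\mathbf a,b)$ is at least the $M$-mass of that group. Hence $p>0$ almost surely. If $D_K=0$, then (2) gives $\phi_j\le2K\epsilon$ almost surely. Since $\epsilon$ is arbitrary, $D_j=0$.

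(b) In $\mathbb R^d$,
$$A_b=\{x:\ r(x)^2-\|x\|^2+2\langle b,x\rangle-\|b\|^2>0\}.$$
For fixed $\mathbf a$, these are positivity sets of functions from a vector space of dimension at most $d+2$. They therefore form a class of VC dimension at most $d+2$ (Dudley, 1978).

Haussler (1995) proved that, for any probability measure, a class of VC dimension at most $v$ contains at most $e(v+1)(2e/\delta)^v$ sets whose pairwise symmetric differences have measure greater than $\delta$. Applying this to $\mu/2$, we can use $L\le C\epsilon^{-(d+2)}$ groups, uniformly in $\mathbf a$.

The groups of mass less than $\epsilon/L$ have total mass at most $\epsilon$, so $\mathbb P(p<\epsilon/L)\le\epsilon$. Together with (2) and $\phi_j\le2$, this gives
$$D_j\le2K\epsilon+2\epsilon+(L/\epsilon)^{K-j}D_K\le C\{\epsilon+\epsilon^{-(d+3)K}D_K\}.$$
If $D_K>0$, take $\epsilon=(D_K/2)^\theta$. If $D_K=0$, use (a). ∎

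**Proof of Theorem 3.1.** By Lemma A.1, some $D_R$ is positive. Let $\kappa$ be the least such $R$. Then $\kappa\ge2$, and Lemma A.2(a) shows that $D_K>0$ for all $K\ge\kappa$.

Draw $\kappa$ reference points. Almost surely, every cell generated by a proper subtuple has $\sigma$-mass zero. With positive probability, some cell $V_i$ of the full tuple has mass $c'\ne0$. Fix an outcome for which both statements hold, and denote the sets $H_{ij}$, $j\ne i$, by $H_1,\ldots,H_{\kappa-1}$.

By ($*$), the intersection of any proper subfamily has $\sigma$-mass zero. This includes the empty subfamily, since $\sigma(\mathbb X)=0$. Now expand
$$\prod_{l\in S}\mathbf 1_{H_l}\prod_{l\notin S}(1-\mathbf 1_{H_l})$$
and integrate with respect to $\sigma$. Only the product of all the indicators contributes, and it gives $(-1)^{\kappa-1-|S|}c'$. This is (1) with $c=(-1)^{\kappa-1}c'$. ∎

**Lemma A.3.** *Let $\ell_1,\ldots,\ell_t$ be affine functions on $\mathbb R^d$, and let each $H_l$ be $\{\ell_l<0\}$ or $\{\ell_l\le0\}$. If all $2^t$ sets $\bigcap_{l\in S}H_l\cap\bigcap_{l\notin S}H_l^c$ are nonempty, then $t\le d$.*

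**Proof.** Suppose that $t>d$. Then there are coefficients $c_l$, not all zero, such that $\sum_lc_l\ell_l$ is a constant $c_0$. Let $S=\{l:c_l<0\}$. Choose $x$ in the region indexed by $S$ and $y$ in the region indexed by its complement. Then
$$c_l\ell_l(x)\ge0\ge c_l\ell_l(y)\qquad\text{for all }l.$$
When $c_l\neq0$, one of these two inequalities is strict, because one of $H_l$ and $H_l^c$ is defined by a strict inequality. Summing gives $c_0>c_0$, a contradiction. ∎

**Proof of Theorem 3.2.** Clearly $F=G$ implies $\Delta_K=0$. Let $F\ne G$. The function $\|x-z\|^2-\|x-z_l\|^2$ is affine in $x$, and all the regions in (1) are nonempty. Lemma A.3 gives $\kappa-1\le d$. Thus $K\ge\kappa$, and $\Delta_K>0$ by Theorem 3.1. ∎

**Proof of Proposition 3.1.** For distinct $a,b\in\Omega$, let $q=q(a,b)$ be the first coordinate in which they differ. For $x\in\Omega$,
$$\|x-a\|^2-\|x-b\|^2=\sum_{r\ge q}\{(x_r-a_r)^2-(x_r-b_r)^2\}.$$
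If $q<d$, the term with $r=q$ is $\pm s_q^2$. The remaining terms have total absolute value at most $\sum_{r>q}s_r^2<s_q^2$. If $q=d$, there is only one term. In both cases, the comparison of $\|x-a\|$ with $\|x-b\|$ depends on $x_q$ alone.

List the distinct points among $z_1,\ldots,z_K$ in lexicographic order. For any two of them, $q(a,b)$ is the minimum of $q$ over the consecutive pairs from $a$ to $b$. So $q(a,b)$ takes at most $K-1$ different values, and the whole ranking depends on at most $K-1\le d-1$ coordinates of $x$.

Any $d-1$ coordinates of $\xi$ are independent fair bits under either parity condition. Hence $F$ and $G$ have the same $(d-1)$-dimensional marginals, and the ranking has the same law under both. ∎

**Proof of Theorem 3.3.** Part (a) follows from Theorems 2.1 and 3.2.

For (b), regard measures on the $2^d$ vertices as column vectors. Let $P_B$ be the matrix whose $(x,y)$ entry is the fraction of the $B$ partitions in which $x$ and $y$ share a cell. Then
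$$T=(\hat F-\hat G)^\top P_B(\hat F-\hat G).$$
By the law of large numbers, $P_B$ converges to $P=(k(x,y))$. By Proposition 3.1, $P_B\sigma=0$ and $P\sigma=0$.

For a probability vector $H$, write $\Sigma_H=\operatorname{diag}(H)-HH^\top$. The multinomial central limit theorem shows that $\sqrt n(\hat F-\hat G-\sigma)$ converges in law to $\zeta\sim N(0,\Sigma_F+\Sigma_G)$. Hence $nT$ converges in law to $\zeta^\top P\zeta$.

The pooled frequencies converge to $M$. By the central limit theorem for the multivariate hypergeometric distribution, the permutation law of $nT_\pi$ converges in probability to the law of $\zeta'^\top P\zeta'$, where $\zeta'\sim N(0,2\Sigma_M)$. Since
$$2\Sigma_M=\Sigma_F+\Sigma_G+\tfrac12\sigma\sigma^\top\qquad\text{and}\qquad P\sigma=0,$$
the two limit laws coincide.

Because $K\ge2$, some cell has $M$-mass strictly between $0$ and $1$ with positive probability. So the common limit is a nonzero combination of independent $\chi^2_1$ variables with nonnegative weights. Its distribution function is continuous and strictly increasing on $(0,\infty)$. Therefore $nc_{1-\alpha}$ converges in probability to its $(1-\alpha)$-quantile, and the power tends to $\alpha$. ∎

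**Proof of Theorem 3.4.** The Euclidean case follows from Theorem 3.2 and Proposition 3.1. An infinite-dimensional Hilbert space contains $\mathbb R^d$ for every $d$, so it has $K^*=\infty$.

On $\mathbb S^d$, geodesic distance is a strictly increasing function of Euclidean distance in $\mathbb R^{d+1}$. Hence $K^*\le d+2$. The box of Example 2 in $\mathbb R^{d+1}$ can be translated and rescaled so that its vertices lie on $\mathbb S^d$. Hence $K^*>d+1$.

In the Klein model of $\mathbb H^d$,
$$\cosh\rho(x,z)=\frac{1-\langle x,z\rangle}{\sqrt{(1-\|x\|^2)(1-\|z\|^2)}},\qquad\|x\|,\|z\|<1 .$$
So comparing $\rho(x,z)$ with $\rho(x,z_l)$ is an affine inequality in $x$. Theorem 3.1 and Lemma A.3 give $K^*\le d+1$. For the lower bound, center the box of Example 2 at the origin. All its vertices then have the same norm, which is less than one. On these vertices, $\rho$ is a strictly increasing function of Euclidean distance, so $K^*>d$. ∎

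For Theorem 4.1, we need an inclusion–exclusion formula with bounded coefficients. For closed half-spaces, it appears in Naiman and Wynn (1997). We include a proof that also covers open half-spaces.

**Lemma A.4.** *Let $H_1,\ldots,H_t$ have the form in Lemma A.3, without any assumption that the regions are nonempty. There is a family $\mathcal T$ of subsets of $\{1,\ldots,t\}$, each of size at most $d$, such that*
$$\mathbf 1_{H_1\cap\cdots\cap H_t}=\sum_{J\in\mathcal T}(-1)^{|J|}\prod_{l\in J}\mathbf 1_{H_l^c}.$$

**Proof.** If the intersection is empty, take $\mathcal T$ empty. Otherwise, any constant $\ell_l$ gives $H_l=\mathbb R^d$ and can be discarded.

First suppose that all the $H_l$ are closed and that no $d+1$ of their boundaries have a common point. Put $\Pi=\bigcap_l H_l$ and $E_l=\Pi\cap\{\ell_l=0\}$. Let $\mathcal T$ consist of the empty set and all $J$ for which $\bigcap_{l\in J}E_l\ne\emptyset$. These sets have size at most $d$.

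At a point of $\Pi$, the sum equals one. Let $x\notin\Pi$, and put $I=\{l:\ell_l(x)>0\}$. At $x$, the sum equals $1-\chi$, where $\chi$ is the Euler characteristic of the nerve of $\{E_l:l\in I\}$. For $y\in\Pi$, define
$$\tau(y)=\min_{l\in I}\frac{-\ell_l(y)}{\ell_l(x)-\ell_l(y)}\in[0,1).$$
The map $y\mapsto y+\tau(y)(x-y)$ is a continuous retraction of $\Pi$ onto $\bigcup_{l\in I}E_l$. This union is therefore contractible. By the nerve theorem, a finite union of closed convex polyhedra is homotopy equivalent to its nerve (Björner, 1995). So $\chi=1$, and the sum vanishes at $x$.

In the general case, replace $H_l$ by $\{\ell_l\le\delta_l\}$. Take $\delta_l>0$ if $H_l$ is closed and $\delta_l<0$ if it is open. For almost every such vector $\delta$, no $d+1$ of the new boundaries meet. As $\delta\to0$, the new indicators converge pointwise to the original ones. There are only finitely many possible families $\mathcal T$, so we can pass to the limit along a sequence on which the family is constant. ∎

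**Proof of Theorem 4.1.** (a) Below, $C$ and $c$ denote positive constants depending only on $d$ and $K$.

Consider $R$ reference points, and apply Lemma A.4 to each cell $V_i=\bigcap_{j\ne i}H_{ij}$. Expanding the complements gives
$$|\sigma(V_i)|\le\sum_{J:\,|J|\le d}\ \sum_{S\subseteq J}\Big|\sigma\Big(\bigcap_{j\in S}H_{ij}\Big)\Big|,$$
where $J$ ranges over subsets of $\{1,\ldots,R\}\setminus\{i\}$. There are at most $R^d$ such sets $J$. By ($*$), each term has expectation at most $D_{|S|+1}$. Since $|S|+1\le d+1\le K$, Lemma A.2(b) yields
$$D_R\le2^dR^{d+1}\max_{j\le d+1}D_j\le CR^{d+1}D_K^\theta.\tag{3}$$

For $0<\eta\le1$, partition the unit ball into $L\le(3/\eta)^d$ sets of diameter at most $2\eta$. Let their $M$-masses be $p_1,\ldots,p_L$. A point drawn from $M$ lies in a set containing no reference point with probability $\sum_lp_l(1-p_l)^R\le L/R$.

By Kantorovich–Rubinstein duality, $W=W_1(F,G)$ is the supremum of $\int f\,d\sigma$ over $1$-Lipschitz functions with $f(0)=0$. These functions satisfy $|f|\le1$ on the ball. Since $\mu=2M$, Lemma A.1 gives
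$$W\le D_R+4\eta+4(3/\eta)^d/R .$$
We may assume that $0<W\le2$. Choose $\eta=W/16$ and $R=\lceil16(3/\eta)^d/W\rceil$. Then $R\le CW^{-(d+1)}$ and $D_R\ge W/2$. It follows from (3) that
$$D_K^\theta\ge c\,W^{(d+1)^2+1}.$$
The result now follows from $\Delta_K\ge D_K^2/K$.

(b) Take $F$ and $G$ from Example 3. Let $F_\eta$ and $G_\eta$ be obtained by adding independent noise $\eta\varepsilon$, where $\varepsilon$ has a smooth density supported in the unit ball. For small $\eta$, these distributions have smooth densities supported in the unit ball, and
$$W_1(F_\eta,G_\eta)\ge 2^{-d}/3-2\eta\ge2^{-d}/4 .$$

With $X,X'\sim F$, $Y,Y'\sim G$ and the reference points all independent,
$$\Delta_K=\mathbb P(X,X'\text{ share a cell})+\mathbb P(Y,Y'\text{ share a cell})-2\,\mathbb P(X,Y\text{ share a cell}).$$
In Example 3, the last coordinate of a reference point has a continuous distribution given its other coordinates. So, almost surely, none of these four observations is equidistant from two reference points.

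Add independent noise to all the observations and reference points. Almost surely, all cell memberships remain unchanged once $\eta$ is small enough. By dominated convergence and Proposition 3.1,
$$\Delta_K(F_\eta,G_\eta)\to\Delta_K(F,G)=0\qquad\text{as }\eta\to0.\qquad\blacksquare$$
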